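\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\title{Torsion and cyclic base change via Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\vol}{\mathrm{vol}}
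\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Consider a cocompact arithmetic group obtained by cyclic base change from a group of fundamental rank $1$. A theorem of Bergeron and Lipnowski says that the torsion in the cohomology of its principal congruence subgroups, with strongly acyclic coefficients, grows at least exponentially with the covolume of the Galois-fixed subgroups. We give a short proof that does not use analytic torsion and that gains a logarithmic factor. At level $q$ the $q$-torsion alone is large enough, because it detects characteristic zero cohomology with other coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Growth of torsion under base change} \label{setting}
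We work under the standing assumptions of Bergeron and Lipnowski \cite[\S\S 2.4, 2.6, 5 and 9.6]{BL}. Let $E/k$ be a cyclic extension of number fields with Galois group $\langle\sigma\rangle$, and let $\G$ be a simply connected semisimple group over $k$. Put $G=\G(E\otimes\R)$, so that $G^\sigma=\G(k\otimes\R)$. The group $G^\sigma$ is assumed to be quasi-split and $H^1(\sigma,G)$ to be trivial. Let $X=G/K$ be the symmetric space of $G$, and write $\delta(G)=\rank_\C G-\rank_\C K$ for the fundamental rank.

Fix a cocompact, torsion-free, $\sigma$-stable subgroup $\Gamma$ of finite index in $\G(O_E)$. Fix also an irreducible finite dimensional complex representation $(\rho,F)$ of $G$, defined over $\R$, and a $\Gamma$-stable lattice $\cO$ in the real points of $F$. The remaining hypotheses are:
\begin{enumerate}
\item the order of $\sigma$ is a prime $p$;
\item $\Gamma_n\subset\Gamma$ is the principal congruence subgroup of level $q_n$, where $q_1,q_2,\ldots$ are distinct primes of $k$;
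\item $\rho\cong\rho\circ\sigma$, and $\rho$ is strongly acyclic \cite[\S 4]{BV}: the Hodge Laplacians on $F$-valued forms on the manifolds $\Gamma_n\backslash X$ have a common positive lower bound.
\end{enumerate}

\begin{thm} \label{T:main}
Suppose that $\delta(G^\sigma)=1$. Then
$$\liminf_{n\to\infty}\ \frac{\sum_j\log|H^j(\Gamma_n,\cO)|}{\vol(\Gamma_n^\sigma\backslash G^\sigma)\cdot\log \mathrm{N}q_n}>0 .$$
\end{thm}

This contains \cite[Theorem 1.4]{BL}. That theorem has a $\limsup$ and no logarithm in the denominator. It also assumes that $\cO/p\cO$ is trivial and that $\rho$ is strongly twisted acyclic, and we need neither assumption.

\subsection{Growth of Betti numbers}
For a group $\Lambda$ and a module $W$ over a field, put $b(\Lambda,W)=\sum_j\dim H^j(\Lambda,W)$. From now on $q$ is a sufficiently large rational prime, $\Gamma(q)$ is the principal congruence subgroup of level $q$, and implied constants do not depend on $q$.

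Every algebraic coefficient system on $\Gamma(q)$ is trivial modulo $q$. By the universal coefficient theorem, the $q$-torsion of $H^*(\Gamma(q),\cO)$ is therefore bounded below in terms of $b(\Gamma(q),W)$, for \emph{any} fixed representation $W$ (Lemma \ref{L:uct}). A look at Dynkin diagrams shows which groups can occur in Theorem \ref{T:main} (Proposition \ref{P:types}). What remains is the following statement in characteristic zero.

\begin{thm} \label{T:betti}
Let $E/\Q$ be cyclic of prime degree $p$. Let $\bS$ be an absolutely almost simple, simply connected group over $\Q$, and let $\Gamma\subset\bS(E)$ be a cocompact arithmetic subgroup. Assume one of the following:
\begin{itemize}
\item[(a)] $E$ is imaginary quadratic and $\bS$ splits over $\R$;
\item[(b)] $E$ is totally real and $\bS$ has inner type $D_m$, with $m\geq3$ odd \textup{(}here $D_3=A_3$\textup{)};
\item[(c)] $\bS$ has inner type $A_2$.
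\end{itemize}
Then there is a finite dimensional representation $W$ of $\bS(E\otimes\R)$ such that
$$b(\Gamma(q),W)\gg q^{\dim\bS}.$$
\end{thm}

In cases (a) and (b) we write down Poincar\'e series and bound the dimension of their span by comparing two matrix norms (Section \ref{S:poincare}). In case (c) we lift classical modular forms of weight $2$ (Section \ref{S:division}).

\medskip
\noindent
{\it Examples.} The irreducibility of $F$ is a real restriction. It is assumed in \cite{BL} both where twisted acyclicity is defined and where the theorem is proved, but some of the examples announced in the introduction of \cite{BL} have reducible coefficients. We use irreducibility only to identify the group, so we obtain those examples as well.

Let $B$ be a central simple $\Q$-algebra of degree $d$, split over $\R$, such that $B\otimes E$ is a division algebra. Let $\Gamma\subset\SL_1(B\otimes E)$ be arithmetic, and let $\cO$ be a lattice in any non-zero acyclic representation defined over $\Q$.

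1. Let $E$ be imaginary quadratic, so that $G=\SL_d(\C)$. By Theorem \ref{T:betti}(a) and Lemma \ref{L:uct},
$$\sum_j\log|H^j(\Gamma(q),\cO)|\gg q^{d^2-1}\log q .$$
For $d=3$ and $d=4$ these are the exponents $8$ and $15$ of \cite{BL}. The lattice of trace zero elements considered there is allowed.

2. Let $d=2$ and let $E$ be an imaginary abelian field of degree $2p$, so that $G=\SL_2(\C)^p$. Proposition \ref{P:division} and Lemma \ref{L:uct} give the lower bound $q^{2p+2}\log q$, which exceeds the $q^6$ of \cite{BL}.

\subsection{Earlier work}
The proof in \cite{BL} rests on a limit formula for twisted analytic torsion, on the computation of the limit by twisted harmonic analysis, and on the equivariant Cheeger--M\"uller theorem of Bismut and Zhang as refined in \cite{Lip}. Liu \cite{Liu} later evaluated twisted orbital integrals of heat kernels by means of the hypoelliptic Laplacian, which gives another approach to the second step. None of the three steps appears here. In particular we neither use nor reprove the limit formula \cite[Theorem 1.6]{BL}, and we treat only principal congruence subgroups.

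Our ingredients all have a history. Comparing coefficient systems modulo a prime is the basis of the theory of congruences between weights; see \cite{AS}. Torsion is deduced from mod $p$ Betti numbers in \cite[\S 9]{BL}, which also describes the $p$-adic bounds of Calegari and Emerton \cite{CE}. The harmonic Poincar\'e series of Section \ref{S:poincare} are those of Tong and Wang \cite{TW}, and our bound for their span is a form of the uncertainty principle for finite groups \cite{Mes}. Translates of geodesic cycles are counted by other means in \cite{ST}. Producing cohomology by functorial lifts goes back to Labesse and Schwermer \cite{LS}. For $\SL_2(\C)$, Kionke and Schwermer \cite{KS} obtained square root growth of Betti numbers from Lefschetz numbers.

Apart from textbook material, we quote Flensted-Jensen's construction of eigenfunctions on symmetric spaces (Theorem \ref{T:FJ}). For case (c) we also quote three classical instances of functoriality and a theorem of Ribet (\S\ref{lifts}). None of these results concerns torsion or the growth of cohomology.

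\section{Rational strongly acyclic representations}

We keep the assumptions of \S\ref{setting}.

\subsection{Dynkin diagrams} \label{dynkin}
The Dynkin diagram of a semisimple $\Q$-group carries an action of $\Gal(\overline\Q/\Q)$ that commutes with the opposition involution $\varepsilon=-w_0$. Let $c$ denote complex conjugation. A Cartan involution $\theta$ of the group of real points acts on the diagram by $c\varepsilon$. The fundamental rank is the number of two-element orbits of $c\varepsilon$ on the vertices.

\begin{lem} \label{L:dual}
The representation $\rho$ comes from a representation of $\Res_{E/\Q}\G$ on $\cO\otimes\Q$ that is defined over $\Q$. It is not self-dual.
\end{lem}

\begin{proof}
Since $\G$ is simply connected, $\rho$ is algebraic. By Borel's density theorem $\Gamma$ is Zariski dense, and $\rho(\Gamma)\subset\GL(\cO)$. So $\rho$ is defined over $\Q$. Its highest weight is then Galois invariant, and \S\ref{dynkin} gives $\rho\circ\theta\cong\rho^*$.

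Suppose that $\rho\cong\rho\circ\theta$. Then some tempered representation of $G$ has non-zero $(\fg,K)$-cohomology with coefficients in $F$, namely the one attached to a $\theta$-stable Borel subalgebra (\cite[\S\S 5--6]{VZ}; see also \cite[III.5]{BW}). By Kuga's lemma, $0$ lies in the spectrum of the Laplacian on square integrable $F$-valued forms on $X$. Hence there are compactly supported forms with arbitrarily small Rayleigh quotient. Any given compact subset of $X$ embeds in $\Gamma_n\backslash X$ for large $n$, so this contradicts (3).
\end{proof}

\begin{prop} \label{P:types}
Suppose that $\delta(G^\sigma)=1$. Then $k=\Q$ and $\G=\bS\times\G'$, where $\delta(\G'(\R))=0$ and $\bS$ is absolutely almost simple, of inner type $A_2$ or of inner type $D_m$ with $m\geq3$ odd.
\end{prop}

\begin{proof}
Let $\cD$ be the diagram of $\Res_{k/\Q}\G$. It is the quotient by $\sigma$ of the diagram of $\Res_{E/\Q}\G$. As $\rho\cong\rho\circ\sigma$, the highest weight of $\rho$ comes from a labelling $\lambda$ of the vertices of $\cD$. By Lemma \ref{L:dual}, $\lambda$ is Galois invariant, and $\varepsilon\lambda\neq\lambda$ on some connected component $\cD_0$.

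Since $\varepsilon$ is non-trivial on $\cD_0$, the type of $\cD_0$ is $A_r$ with $r\geq2$, or $D_m$ with $m$ odd, or $E_6$. In each case its automorphism group is $\{1,\varepsilon\}$. The stabilizer of $\cD_0$ in the Galois group preserves $\lambda$, so it acts trivially on $\cD_0$. The corresponding $\Q$-simple factor is therefore $\Res_{k'/\Q}\bS$, where $k'\supset k$ and $\bS$ is absolutely almost simple of inner type over $k'$.

A complex place of $k'$ would contribute $\rank\bS\geq2$ to $\delta(G^\sigma)$. Each real place contributes the number of two-element orbits of $\varepsilon$ on $\cD_0$, which is positive. So $k'$ has a single archimedean place, which is real; that is, $k'=k=\Q$. Moreover $\varepsilon$ has exactly one two-element orbit on $\cD_0$, which leaves the types in the statement. The other factors contribute $0$.
\end{proof}

\section{Poincar\'e series and Betti numbers} \label{S:poincare}

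In this section $\bS$ and $\Gamma$ are as in Theorem \ref{T:betti}, and $G=\bS(E\otimes\R)$. This is a connected Lie group, and $\dim G$ denotes its real dimension.

\subsection{Flensted-Jensen functions} \label{FJsetup}
Let $\iota$ be an involution of $\Res_{E/\Q}\bS$ defined over $\Q$, and put $H=G^\iota$. Let $\theta$ be a Cartan involution commuting with $\iota$, with fixed group $K$ and Cartan decomposition $\fg=\fk\oplus\fp$. Let $\ft$ be a Cartan subalgebra of $\fk$. Its centralizer $\ft\oplus\fa$, with $\fa\subset\fp$, is a Cartan subalgebra of $\fg$. We extend linear forms on $\ft$ by zero on $\fa$.

Choose a $\theta$-stable system of positive roots, with nilradical $\fn\subset\fg_\C$. Let $\varrho$ and $\varrho_c$ be the half sums of the positive roots of $\fg_\C$ and of $\fk_\C$. Note that $\varrho$ vanishes on $\fa$. We assume that
\begin{equation} \label{hyp}
\iota=-1\text{ on }\ft,\qquad \iota=+1\text{ on }\fa,\qquad 2\varrho_c\text{ is an integral weight of }\fg_\C .
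\end{equation}
Then $H$ contains no simple factor of $G$, and $\ft$ is maximal abelian in the $(-1)$-eigenspace of $\iota$. The latter is the rank condition $\rank G/H=\rank K/(K\cap H)$, under which the following holds.

\begin{thm}[Flensted-Jensen \cite{FJ}] \label{T:FJ}
Let $\tau$ be an irreducible representation of $K$ with a non-zero $(K\cap H)$-fixed vector and highest weight $\nu$. Suppose that $\langle\nu,\alpha\rangle$ is sufficiently large for every positive root $\alpha$ of $\fg_\C$. Then there is a smooth function $f\in L^1(H\backslash G)$ with $f(e)=1$ whose right $K$-translates span a copy of $\tau$, and on which the Casimir operator acts by $|\nu-\varrho+2\varrho_c|^2-|\varrho|^2$.
\end{thm}

Up to inversion and complex conjugation, $f$ is the function $\psi_\lambda$ with $\lambda=\nu-\varrho+2\varrho_c$. See \cite[Proposition 5.1]{KK}, where $H$ need not be connected. It is shown there that $\psi_\lambda$ decays exponentially, at a rate that tends to infinity with the distance from $\lambda$ to the walls. This gives integrability.

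\begin{prop} \label{P:poincare}
Assume \eqref{hyp}. Then there is a finite dimensional representation $W$ of $G$ such that
$$b(\Gamma(q),W)\gg q^{\dim G-\dim H}.$$
\end{prop}

\begin{proof}
\emph{Harmonic forms.} Take $\nu=2M\varrho$, with $M$ a large integer. This is twice a dominant character of $\exp\ft$, so by the Cartan--Helgason theorem the representation $\tau$ of highest weight $\nu$ has a $(K\cap H)$-fixed vector. Let $f$ be given by Theorem \ref{T:FJ}.

The weight $\mu=\nu-2\varrho+2\varrho_c$ of $\fg_\C$ is dominant, and it is integral by \eqref{hyp}. Let $W^*$ be the irreducible representation with highest weight $\mu$. Its Casimir eigenvalue $|\mu+\varrho|^2-|\varrho|^2$ equals that of $f$. Put $r=\dim(\fn\cap\fp_\C)$. The tensor product of the line $\wedge^r(\fn\cap\fp_\C)$ with the highest weight line of $W^*$ has weight $\nu$ and is killed by $\fn\cap\fk_\C$. So $\tau$ occurs in $\wedge^r\fp_\C\otimes W^*$.

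Let $\mathcal A_q$ be the space of smooth $\tau$-isotypic functions on $\Gamma(q)\backslash G$ that have the same Casimir eigenvalue as $f$. By Kuga's lemma \cite[II.2]{BW}, the elements of $\mathrm{Hom}_K(\wedge^r\fp_\C\otimes W^*,\mathcal A_q)$ are harmonic $W$-valued $r$-forms. Hence
$$b(\Gamma(q),W)\geq\dim\mathcal A_q/\dim\tau ,$$
and it suffices to bound $\dim\mathcal A_q$ from below.

\smallskip
\emph{Poincar\'e series.} The group $\Gamma_H=\Gamma\cap H$ is cocompact in $H$, so $f$ is integrable on $\Gamma_H\backslash G$. Being an eigenfunction of the Casimir operators of both $G$ and $K$, it satisfies a left invariant elliptic equation. So for each compact set $C\subset G$ there is a compact set $C'$ such that $\sup_{\gamma C}|f|\ll\int_{\gamma C'}|f|$ for all $\gamma\in\Gamma$. It follows that $\sum_{\gamma\in\Gamma_H\backslash\Gamma}|f(\gamma g)|$ converges locally uniformly in $g$. Let $A$ be its value at $g=e$.

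Let $Q=\Gamma/\Gamma(q)$, let $Q_H$ be the image of $\Gamma_H$ in $Q$, and let $Y=Q_H\backslash Q$, with base point $y_0$. Strong approximation gives $|Q|\gg q^{\dim G}$. Also $|Q_H|\ll q^{\dim H}$, because $Q_H$ consists of $\F_q$-points of the fixed group of $\iota$. For $y\in Y$ put
$$P_y(g)=\sum_{\gamma\in\Gamma_H\backslash\Gamma,\ \gamma\mapsto y}f(\gamma g),\qquad \varphi(y)=P_y(e).$$
Then $P_y\in\mathcal A_q$ and $\|\varphi\|_1\leq A$. If $\gamma\mapsto y_0$ then $\iota(\gamma)\equiv\gamma$ modulo $q$, and for a given $\gamma\notin\Gamma_H$ this holds for only finitely many $q$. By dominated convergence, $\varphi(y_0)\to f(e)=1$ as $q\to\infty$.

\smallskip
\emph{Counting.} The values of the functions $P_y$ at the points of $\Gamma(q)\backslash\Gamma$ form the matrix
$$\Phi=\big(\varphi(yx)\big)_{y\in Y,\ x\in Q}.$$
Its columns have $\ell^1$-norm $\|\varphi\|_1$ and its rows have $\ell^1$-norm $|Q_H|\,\|\varphi\|_1$. By Schur's test its operator norm satisfies $\|\Phi\|^2\leq|Q_H|A^2$. Its Hilbert--Schmidt norm satisfies $\|\Phi\|_{\rm HS}^2=|Q|\,\|\varphi\|_2^2$. Therefore
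\[
\dim\mathcal A_q\ \geq\ \rank\Phi\ \geq\ \frac{\|\Phi\|_{\rm HS}^2}{\|\Phi\|^2}\ \geq\ \frac{|\varphi(y_0)|^2}{A^2}\cdot\frac{|Q|}{|Q_H|}\ \gg\ q^{\dim G-\dim H}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:betti} in case (a)}
Take $\iota=\sigma$, so that $G=\bS(\C)$, $H=\bS(\R)$ and $\dim G-\dim H=\dim\bS$. Let $\fk_0\oplus\fp_0$ be a Cartan decomposition of the Lie algebra of $H$. Since $H$ is split, $\fp_0$ contains a Cartan subalgebra $\fa$. Take $\fk=\fk_0\oplus i\fp_0$ and $\ft=i\fa$. Then $\iota=-1$ on $\ft$ and $\iota=+1$ on $\fa$. As $\fg=\fk\oplus i\fk$, each root of $\ft$ in $\fk_\C$ occurs twice in $\fg_\C$. So $2\varrho_c=\varrho$, which is integral, and Proposition \ref{P:poincare} applies. \qed

\subsection{Proof of Theorem \ref{T:betti} in case (b)}
The group $\bS$ is the spin group of a central simple $\Q$-algebra of degree $2m$ with an orthogonal involution \cite[Theorem 26.15]{KMRT}. Such an algebra has order at most $2$ in the Brauer group. It is therefore $\mathrm{End}_\Delta(U)$, where $U$ is a quadratic space over $\Delta=\Q$ or a skew-hermitian space over a quaternion algebra $\Delta$. By \S\ref{dynkin} we have $\delta(\bS(\R))=1$. This rules out $\Spin^*(2m)$, so $\Delta$ splits over $\R$. It also shows that $\bS(\R)=\Spin(2a+1,2b+1)$ for some $a,b$ with $a+b=m-1$.

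Morita equivalence identifies the $\Delta\otimes\R$-submodules of $U\otimes\R$ with the subspaces of $\R^{2a+1,2b+1}$. Since $m-1$ is even, the subspaces of dimension $m-1$ that come from $\Delta$-subspaces of $U$ are dense in the Grassmannian. Being non-degenerate of signature $(a,b)$ is an open condition, so we may choose such a subspace $V$ with this signature. The isometry equal to $-1$ on $V$ and to $+1$ on $V^\perp$ is then rational, and conjugation by it defines an involution $\iota$ of $\bS$ over $\Q$. It acts in the same way on each factor of $G=\bS(\R)^p$, so we check \eqref{hyp} on one factor.

The space $V^\perp$ has signature $(a+1,b+1)$. Choose orthonormal bases $u_1,\ldots,u_{m-1}$ of $V$ and $v_1,\ldots,v_{m+1}$ of $V^\perp$ such that $u_i$ and $v_i$ have the same sign for $i<m$. These bases define $\theta$. Let $\ft$ be spanned by the infinitesimal rotations of the definite planes $\langle u_i,v_i\rangle$. Then $\fa$ is the algebra $\mathfrak{so}(1,1)$ of the plane $\langle v_m,v_{m+1}\rangle$, and $\iota$ is $-1$ on $\ft$ and $+1$ on $\fa$. In the usual coordinates the roots of $\fk_\C$ are of the form $\pm e_i\pm e_j$ or $\pm e_i$, so $2\varrho_c$ is integral. Finally,
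$$\dim G-\dim H=p(m-1)(m+1)\geq 2m^2-2\geq 2m^2-m=\dim\bS ,$$
and Proposition \ref{P:poincare} gives the result. \qed

\section{The case of division algebras} \label{S:division}

In case (c) we have $\bS=\SL_1(B)$ with $B$ of degree $3$. The algebra $B$ splits over $\R$ because its degree is odd, and $B\otimes E$ is a division algebra because $\Gamma$ is cocompact. As $2+3p\geq8=\dim\bS$, the next proposition completes the proof of Theorem \ref{T:betti}.

\begin{prop} \label{P:division}
Let $B$ be a central simple $\Q$-algebra of degree $d\in\{2,3\}$ that splits over $\R$. Let $E/\Q$ be an abelian extension such that $D=B\otimes E$ is a division algebra, and let $\Gamma\subset\SL_1(D)$ be an arithmetic subgroup. Then
$$b(\Gamma(q),\C)\gg q^{\,2+[E:\Q]\,d(d-1)/2}.$$
\end{prop}

\subsection{Modular forms and their lifts} \label{lifts}
Since $E/\Q$ is Galois, the places where $D$ ramifies are exactly those dividing some squarefree integer $N>1$. Let $\mathcal F$ be the set of normalized newforms of weight $2$ and level $qN$ whose nebentypus has conductor $q$. For $N'\mid N$ the genus formula gives
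$$\dim S_2\big(\Gamma_1(q)\cap\Gamma_0(N')\big)=\frac{q^2}{24}\prod_{\ell\mid N'}(\ell+1)+O(q),$$
and the trivial nebentypus contributes $O(q)$. Removing the oldforms, we get
$$|\mathcal F|=\frac{q^2}{24}\prod_{\ell\mid N}(\ell-1)+O(q).$$

Let $\pi_f$ be the unitary cuspidal representation attached to $f\in\mathcal F$. It is unramified outside $qN$. At the primes dividing $N$ it is an unramified twist of the Steinberg representation. At $q$ it is induced from two unitary characters, one unramified and the other of conductor $q$. We apply three theorems to it in turn.
\begin{itemize}
\item \emph{Base change} \cite{Lan}. A non-dihedral cuspidal representation of $\GL_2$ has a cuspidal lift along any cyclic extension of prime degree. At every place the lift restricts the Langlands parameter. Iterating, we lift $\pi_f$ to $E$.
\item \emph{The adjoint lift} \cite[Theorem 9.3]{GJ}, used only when $d=3$. A non-dihedral cuspidal representation of $\GL_2(\A_E)$ has a cuspidal lift to $\GL_3(\A_E)$. At every place the lift composes the Langlands parameter with $\Ad:\GL_2\to\GL_3$.
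\item \emph{The Jacquet--Langlands correspondence} \cite[Theorem 5.1]{Bad}. Suppose a cuspidal representation of $\GL_d(\A_E)$ has component $\mathrm{St}\otimes\chi_w$ at each place $w$ where $D$ ramifies. Then there is an automorphic representation of $D^\times_\A=(D\otimes_E\A_E)^\times$ with component $\chi_w\circ\Nrd$ at these places and the same components elsewhere.
\end{itemize}
The Steinberg components exclude the dihedral case at each stage. We obtain an automorphic representation $\Pi_f$ of $D^\times_\A$ whose central character has finite order. Its archimedean components are tempered and have the infinitesimal character of the trivial representation. They have non-zero $(\fg,K)$-cohomology, where $G=\SL_d(E\otimes\R)$ \cite[Lemme 3.14]{Clo}.

Choose a maximal order $\fo$ of $D$ containing $\Gamma$, and let $U(q)\subset\widehat\fo^{\,\times}$ be the principal congruence subgroup of level $q$. At a finite place $w\nmid q$, the component $\Pi_{f,w}$ has a non-zero $\fo_w^\times$-fixed vector. At $w\mid q$ it is a full principal series induced from characters that are at most tamely ramified. Its space of vectors of level $w$ therefore has dimension equal to the number of complete flags in $(O_E/w)^d$, which is at least $(\mathrm Nw)^{d(d-1)/2}$. Since $q$ is unramified in $E$, the finite part $\Pi_f^{\rm fin}$ satisfies
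\begin{equation} \label{fixed}
\dim(\Pi_f^{\rm fin})^{U(q)}\geq q^{[E:\Q]\,d(d-1)/2}.
\end{equation}

Fix a prime $l$, and let $r_f$ be the $l$-adic Galois representation of $f$. Because of its Steinberg components, $f$ does not have complex multiplication. By a theorem of Ribet \cite[\S 4]{Rib}, $r_f$ is then absolutely irreducible on every open subgroup. So the Zariski closure of its image contains $\SL_2$, and $\Ad r_f$ is also absolutely irreducible on every open subgroup.

\begin{lem} \label{L:twists}
There is a subset $\mathcal F'\subset\mathcal F$ with $|\mathcal F'|\geq|\mathcal F|/2$ such that the representations $\Pi_f\otimes(\chi\circ\Nrd)$, for $f\in\mathcal F'$ and $\chi$ a Hecke character of $E$ of finite order, are pairwise non-isomorphic.
\end{lem}

\begin{proof}
Put $R_f=r_f$ if $d=2$ and $R_f=\Ad r_f$ if $d=3$. Suppose that $\Pi_g\cong\Pi_f\otimes(\chi\circ\Nrd)$. By Chebotarev's theorem, $R_g\cong R_f\otimes\chi$ on $\Gal(\overline\Q/E)$. If $g=f$, the isomorphism commutes with $\ker\chi$. It is then scalar by Schur's lemma, and so $\chi=1$.

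In general, $\Ad r_f$ and $\Ad r_g$ are isomorphic on an open normal subgroup of $\Gal(\overline\Q/\Q)$, and they are irreducible there. Hence $\Ad r_g\cong\Ad r_f\otimes\omega$ for a character $\omega$ of finite order. Determinants give $\omega^3=1$, while self-duality and Schur's lemma give $\omega^2=1$. So $\Ad r_g\cong\Ad r_f$. As $\mathrm O_3=\{\pm1\}\times\mathrm{PGL}_2$, the projectivizations of $r_f$ and $r_g$ are conjugate, and therefore $\pi_g\cong\pi_f\otimes\eta$ for a Dirichlet character $\eta$. The local description of $\pi_f$ and $\pi_g$ forces $\eta$ to be unramified outside $q$. At $q$ it forces $\eta$ to be trivial or inverse to the nebentypus of $f$. So each twist class contains at most two elements of $\mathcal F$, and we keep one from each class.
\end{proof}

\subsection{Proof of Proposition \ref{P:division}}
Restriction of automorphic forms to $G$ gives a map of $(\fg,K)$-modules
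$$\bigoplus_{f\in\mathcal F'}\Pi_f^{U(q)}\longrightarrow C^\infty(\Gamma(q)\backslash G).$$
We claim that it is injective. Let $Z$ be the identity component of $(E\otimes\R)^\times$. By strong approximation, the open set $J=D^\times Z\,G\,U(q)\subset D_\A^\times$ is the inverse image under $\Nrd$ of a subgroup of finite index in the id\`ele class group. Its indicator function is therefore the average of finitely many distinct characters $\chi\circ\Nrd$ of finite order. If $\phi=\sum_f\phi_f$ vanishes on $G$, then it vanishes on $J$, and so
$$\sum_{f,\chi}\phi_f\cdot(\chi\circ\Nrd)=0.$$
By Lemma \ref{L:twists} the terms lie in pairwise non-isomorphic irreducible representations. So they all vanish, which proves the claim.

Matsushima's formula \cite[VII.3]{BW} now gives
$$b(\Gamma(q),\C)\geq\sum_{f\in\mathcal F'}\dim(\Pi_f^{\rm fin})^{U(q)}.$$
We conclude by \eqref{fixed} and the bound $|\mathcal F'|\gg q^2$. \qed

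\section{Application to torsion}

\begin{lem} \label{L:uct}
Let $\Gamma$ be a cocompact arithmetic subgroup of a semisimple $\Q$-group. Let $\cO\neq0$ be a lattice in a representation defined over $\Q$, and let $W$ be a finite dimensional complex algebraic representation. For all large $q$ such that $H^*(\Gamma(q),\cO)$ is finite,
$$\sum_j\log\big|H^j(\Gamma(q),\cO)[q]\big|\gg b(\Gamma(q),W)\,\log q .$$
\end{lem}

\begin{proof}
Choose a lattice $L$ in a representation defined over $\Q$ such that $W$ is a direct summand of $L\otimes\C$. The matrix coefficients of both representations are polynomials with rational coefficients. So for large $q$ the group $\Gamma(q)$ preserves $\cO$ and $L$, and acts trivially on $\cO/q\cO$ and $L/qL$. The long exact sequences for multiplication by $q$ give
\begin{align*}
2\sum_j\dim_{\F_q}H^j(\Gamma(q),\cO)[q]&=b(\Gamma(q),\cO/q\cO)=\rank\cO\cdot b(\Gamma(q),\F_q),\\
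b(\Gamma(q),W)\leq b(\Gamma(q),L\otimes\C)&\leq b(\Gamma(q),L/qL)=\rank L\cdot b(\Gamma(q),\F_q).
\end{align*}
The lemma follows by comparing the two lines.
\end{proof}

The factor $\G'$ of Proposition \ref{P:types} is handled by the classical Lefschetz number argument, which we recall.

\begin{lem} \label{L:lef}
Let $\G'$ be as in Proposition \ref{P:types}, and let $\Gamma'\subset\G'(E)$ be a $\sigma$-stable arithmetic subgroup. Then $b(\Gamma'(q),\C)\gg q^{\dim\G'}$.
\end{lem}

\begin{proof}
Let $X'$ be the symmetric space of $G'=\G'(E\otimes\R)$. For large $q$ the group $\Gamma'(q)$ is torsion-free, and $\sigma$ is an isometry of finite order of the closed manifold $\Gamma'(q)\backslash X'$. Its Lefschetz number is the Euler characteristic of its fixed set, and is at most $b(\Gamma'(q),\C)$ in absolute value.

Each component of the fixed set is covered by the fixed set in $X'$ of some element $\gamma\sigma$ with $\gamma\in\Gamma'(q)$ and $(\gamma\sigma)^p=1$. Since $H^1(\sigma,G')$ is trivial, $\gamma\sigma$ is conjugate to $\sigma$ under $G'$. So every component is a compact quotient of the symmetric space $X'^{\sigma}$ of $\G'(\R)$. Since $\delta(\G'(\R))=0$, Hirzebruch proportionality shows that the Euler characteristic of such a quotient is a fixed non-zero multiple of its volume. In particular there is no cancellation. One of the components is $\Gamma'(q)^\sigma\backslash X'^{\sigma}$, whose volume is $\gg q^{\dim\G'}$ by strong approximation.
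\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
By Proposition \ref{P:types} we have $k=\Q$ and $\G=\bS\times\G'$. The field $E$ is either totally real or imaginary quadratic. In the first case $\bS$ satisfies (b) or (c) of Theorem \ref{T:betti}. In the second case it satisfies (a), because a quasi-split real group of inner type is split.

Let $\Gamma_S$ and $\Gamma'$ be the projections of $\Gamma$ to the two factors, and let $W$ be the representation that Theorem \ref{T:betti} provides for $\Gamma_S$. For large $q$, the group $\Gamma(q)$ is a subgroup of finite index in $\Gamma_S(q)\times\Gamma'(q)$. Restriction to it is injective on cohomology in characteristic zero. So the K\"unneth formula and Lemma \ref{L:lef} give
$$b(\Gamma(q),W)\ \geq\ b(\Gamma_S(q),W)\,b(\Gamma'(q),\C)\ \gg\ q^{\dim\G}\ \gg\ [\Gamma^\sigma:\Gamma(q)^\sigma].$$
The last index is proportional to $\vol(\Gamma(q)^\sigma\backslash G^\sigma)$. By Lemma \ref{L:dual} the representation $\rho$ is defined over $\Q$, and by (3) the groups $H^j(\Gamma_n,\cO)$ are finite. Lemma \ref{L:uct} with $q=q_n$ completes the proof. \qed

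\medskip
\noindent
{\it Remarks.} 1. We used the assumption that $G^\sigma$ is quasi-split only to exclude $k$-simple factors that are compact at infinity, and to reach case (a). So when $\sigma$ permutes the factors of $G$ cyclically, it is enough to assume that $\G$ has no such compact factor. Compare the first footnote of \cite{BL}.

2. The torsion found here is $q_n$-torsion, and it comes from congruences with cohomology in characteristic zero. Our argument says nothing about torsion at other primes, where \cite{BL} expects classes arising by base change over $\Z$. It does show that the growth in \cite[Theorem 1.4]{BL} can be accounted for without such classes.

\end{document}
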